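\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\sym}{sym}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\sc A short proof of the operator-norm asymptotics for thin periodic elastic plates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the norm-resolvent estimates of Cherednichenko and Vel\v{c}i\'{c} for a linearly elastic plate whose thickness equals the period of its moduli, for all their scalings of the energy and of the forces. On each Floquet fibre we compare two coercive forms, using the classical Korn inequality and one duality identity. No asymptotic expansion and no spectral analysis are needed. The same identity improves the rate for the out-of-plane displacement from $\eps^{(\gamma+2)/4}$ to $\eps^{(\gamma+2)/2},$ and shows that the latter is exact.
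\end{abstract}

\section{Introduction}

This note concerns the solutions $U$ of the resolvent equation of linearised elasticity
\begin{equation}
\eps^{-\gamma}(\sym\nabla)^*A(\cdot/\eps)\sym\nabla U+U=F
\label{eq}
\end{equation}
in an infinite plate of thickness $\eps$ with traction-free faces, where the tensor $A$ is periodic along the plate. The task is to approximate $U$ by a Kirchhoff--Love displacement, with an error that is small uniformly over the unit ball of forces $F$ in $L^2.$

\subsection{Operator estimates and thin plates}

For periodic media that fill the whole space, estimates of this type are due to Birman and Suslina \cite{BS}; see \cite{Griso06}, \cite{ZP} for other methods. The homogenised model of a periodic plate goes back to Caillerie \cite{Caill}, and operator estimates for it were proved by Cherednichenko and Vel\v{c}i\'{c} \cite{CV}. The difficulty specific to plates is that the small eigenvalues of the Floquet fibre with quasimomentum $\chi$ have different orders: $|\chi|^4$ for bending and $|\chi|^2$ for stretching.

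The proof in \cite{CV} first separates these eigenvalues. For each of the two scalings it then expands the solution in powers of $|\chi|,$ to the sixth order in the case of bending, and verifies a solvability condition at every step. The resolvent is recovered by contour integration. The method was later applied to rods \cite{CVZ} and to bulk elasticity \cite{LZ}. The latter paper asks whether other approaches can give operator estimates for simultaneous homogenisation and dimension reduction.

Here we write each displacement on a fibre as a Kirchhoff--Love field plus a remainder of zero mean, and delete the quasimomentum from the strain of the remainder. This changes the energy by a \emph{relative} amount $O(|\chi|).$ A relative bound serves bending and stretching at the same time, so they never have to be separated. The modified problem reduces exactly to the homogenised one, by the definition of the homogenised tensor as a minimum.

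\subsection{Comparison with other approaches}

The statements of Theorems \ref{bend}--\ref{general} and the reduction to fibres are from \cite{CV}. So is the Korn inequality of Lemma \ref{korn}, in substance (see \cite[Section 4]{CV}), although the proof below is different. Decompositions of plate displacements into an elementary part and a remainder were developed by Griso \cite{Griso08}.

The closest works in method are those of Cooper and Waurick \cite{CW} and of Cooper, Kamotski and Smyshlyaev \cite{CKS}. They also split off a subspace on which the fibre problem degenerates and use uniform invertibility on a complement. Thin domains are named in \cite{CKS} as a possible application not treated there. Our modified form is a fibre version of the usual two-scale limit form, {\it cf.} \cite{Allaire}, and the way we compare the two problems follows the Strang and Aubin--Nitsche arguments of numerical analysis \cite{CiarletFEM}. The contribution of this note is the choice of the modified form and of the norm that make these ideas work for plates. No result of \cite{CV} is used: we quote only the classical Korn inequality and the basic properties of the Floquet transform.

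\subsection{Structure of the paper}

Section \ref{formulation} states the results and Section \ref{strategy} reduces them to fibres. The core of the proof occupies Sections \ref{aux} and \ref{fibre}, and the theorems of \cite{CV} are deduced in Section \ref{plate}. Section \ref{exact}, on which nothing else depends, determines the exact rate for the out-of-plane displacement.

\subsection{Notation}

--- We set $I=(-1/2,1/2),$ $\Pi={\mathbb R}^2\times I,$ $Q=[0,1)^2\times I$ and $Q'=[-\pi,\pi)^2.$ Points of $Q$ are written $(y,x_3).$ The index $\alpha$ takes the values $1,2.$

--- $H^1_\#(Q)$ consists of the $H^1$ functions that are periodic in $y.$ We write $H=H^1_\#(Q,{\mathbb C}^3)$ and $\av{v}=\int_Qv.$

--- $(\cdot,\cdot)$ and $\|\cdot\|$ denote the inner product (linear in the first argument) and the norm of $L^2(Q)$ or $L^2(\Pi).$ The products $a\cdot b,$ $M:N$ and $a\otimes b=ab^\top$ involve no complex conjugation.

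--- Two-dimensional vectors and matrices are identified with three-dimensional ones by adding zeros; thus $\chi=(\chi_1,\chi_2,0)^\top.$ The in-plane part of a vector $m$ is $m'=(m_1,m_2,0)^\top,$ and $l=(0,0,1)^\top.$

--- The positive constants $c,$ $C$ depend only on the ellipticity constant $\nu$ below, and $a\asymp b$ means $ca\le b\le Ca.$

\section{Problem formulation and main results}
\label{formulation}

Let $A=A(y)$ be a real, measurable, ${\mathbb Z}^2$-periodic fourth-order tensor field with $A_{ijkn}=A_{knij}=A_{ijnk}$ and
\[
\nu\,\xi:\xi\le A(y)\xi:\xi\le\nu^{-1}\xi:\xi\qquad\mbox{for all symmetric }\xi\in{\mathbb R}^{3\times3}\mbox{ and a.e. }y.
\]
The operator ${\mathcal A}^\eps$ in $L^2(\Pi^\eps,{\mathbb R}^3),$ $\Pi^\eps={\mathbb R}^2\times\eps I,$ is generated by the form
\[
\int_{\Pi^\eps}A(x_1/\eps,x_2/\eps)\sym\nabla U:\sym\nabla V,\qquad U,V\in H^1(\Pi^\eps,{\mathbb R}^3).
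\]
We pass to the fixed domain $\Pi$ by the unitary map $(RU)(x)=\sqrt{\eps}\,U(x_1,x_2,\eps x_3).$ For $\eps>0$ and $\gamma\ge-2$ we put
\[
{\mathcal R}^\eps:=R\,(\eps^{-\gamma}{\mathcal A}^\eps+1)^{-1}R^{-1},\qquad\tau:=\eps^{(\gamma+2)/4},
\]
so that ${\mathcal R}^\eps$ is the solution operator of (\ref{eq}) on $\Pi.$

The homogenised tensor is defined on pairs of symmetric $(2\times2)$-matrices by
\begin{equation}
{\mathcal L}(M_1,M_2):(M_1,M_2):=\inf_{\psi\in H^1_\#(Q,{\mathbb R}^3)}\int_QA(M_1-x_3M_2+\sym\nabla\psi):(M_1-x_3M_2+\sym\nabla\psi).
\label{L}
\end{equation}
The restrictions of this quadratic form to the pairs $(0,M)$ and $(M,0)$ define ${\mathcal L}^1$ and ${\mathcal L}^2,$ respectively. With $\widetilde\nabla=(\partial_1,\partial_2),$ the homogenised operators on ${\mathbb R}^2$ are
\[
{\mathcal A}^{{\rm hom},1}=(\widetilde\nabla^2)^*{\mathcal L}^1\widetilde\nabla^2,\qquad
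{\mathcal A}^{{\rm hom},2}=(\sym\widetilde\nabla)^*{\mathcal L}^2\sym\widetilde\nabla,\qquad
{\mathcal A}^{\rm hom}=(\sym\widetilde\nabla,\eps\widetilde\nabla^2)^*{\mathcal L}\,(\sym\widetilde\nabla,\eps\widetilde\nabla^2),
\]
where the last pair acts by $w\mapsto(\sym\widetilde\nabla w',\eps\widetilde\nabla^2w_3).$ They are Fourier multipliers with non-negative Hermitian symbols.

We use the Floquet transform in its periodic (Gelfand) form,\footnote{This is the transform of \cite{CV} multiplied by ${\rm e}^{-\ii\chi\cdot y},$ with the prefactor that makes it unitary for the Lebesgue measure on $Q\times Q'.$}
\[
({\mathcal G}_\eps U)(y,x_3,\chi):=\frac{\eps}{2\pi}\sum_{n\in{\mathbb Z}^2}{\rm e}^{-\ii\chi\cdot(y+n)}U\bigl(\eps(y+n),x_3\bigr),\qquad\chi\in Q'.
\]
The smoothed resultant and moments of a scalar function $F\in L^2(\Pi)$ are
\[
SF:={\mathcal G}_\eps^*\av{{\mathcal G}_\eps F},\qquad S_\alpha F:={\mathcal G}_\eps^*\bigl(\ii\chi_\alpha\av{x_3{\mathcal G}_\eps F}\bigr).
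\]

The first two theorems assume the planar symmetry
\begin{equation}
A_{\alpha_1\alpha_2\alpha_33}=A_{\alpha_1333}=0,\qquad\alpha_1,\alpha_2,\alpha_3\in\{1,2\}.
\label{symmetry}
\end{equation}
We call $F\in L^2(\Pi,{\mathbb R}^3)$ a \emph{bending field} if $F'$ is odd and $F_3$ is even in $x_3,$ and a \emph{membrane field} if $F'$ is even and $F_3$ is odd.

\begin{theorem}
\label{bend}
Assume (\ref{symmetry}), let $F$ be a bending field and let $\delta\ge0.$ Set
\[
U={\mathcal R}^\eps\bigl(\eps^{-\delta}F_1,\eps^{-\delta}F_2,F_3\bigr)^\top,\qquad
w_3=(\eps^{2-\gamma}{\mathcal A}^{{\rm hom},1}+1)^{-1}\bigl(SF_3+\eps^{-\delta}S_1F_1+\eps^{-\delta}S_2F_2\bigr).
\]
Then
\[
\|U_\alpha+\eps x_3\partial_\alpha w_3\|\le C\tau^2\max\{\tau\eps^{-\delta},1\}\|F\|,\qquad
\|U_3-w_3\|\le C\tau\max\{\tau\eps^{-\delta},1\}\|F\|.
\]
\end{theorem}

\begin{theorem}
\label{membrane}
Assume (\ref{symmetry}), let $F$ be a membrane field and set $w'=(\eps^{-\gamma}{\mathcal A}^{{\rm hom},2}+1)^{-1}(SF_1,SF_2)^\top.$ Then
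\[
\bigl\|{\mathcal R}^\eps F-(w_1,w_2,0)^\top\bigr\|\le C\tau^2\|F\|.
\]
\end{theorem}

The next theorem requires no symmetry of either the tensor or the forces.

\begin{theorem}
\label{general}
For $F\in L^2(\Pi,{\mathbb R}^3)$ set
\begin{equation}
U={\mathcal R}^\eps F,\qquad w=(\eps^{-\gamma}{\mathcal A}^{\rm hom}+1)^{-1}\bigl(SF_1,\,SF_2,\,SF_3+S_1F_1+S_2F_2\bigr)^\top.
\label{Uw}
\end{equation}
Then
\[
\|U_\alpha-(w_\alpha-\eps x_3\partial_\alpha w_3)\|\le C\tau^2\|F\|,\qquad\|U_3-w_3\|\le C\tau\|F\|.
\]
\end{theorem}

These are the three main theorems of \cite[Section 2]{CV}. There some of the approximations are replaced by their real parts, which cannot increase the errors because $U$ is real. We add the following complement.

\begin{theorem}
\label{sharp}
In Theorem \ref{general} one has $\|U_3-w_3\|\le C\tau^2\|F\|.$ Conversely, for every $A$ and every $\tau\le c$ there is $F\ne0$ such that $\|U_3-w_3\|\ge c\tau^2\|F\|.$
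\end{theorem}

\section{Floquet transform and strategy for the proofs}
\label{strategy}

From now on all spaces are complexified. We recall the standard properties of ${\mathcal G}_\eps$; see \cite{Kuchment}, \cite[Section XIII.16]{RS}. It is unitary from $L^2(\Pi)$ onto $L^2(Q',L^2(Q))$ and maps $H^1(\Pi)$ onto $L^2(Q',H^1_\#(Q)).$ It commutes with $\partial_3,$ turns $\eps\partial_\alpha$ into $\partial_{y_\alpha}+\ii\chi_\alpha,$ and turns multiplication by $A(\cdot/\eps)$ into multiplication by $A.$ Hence ${\mathcal R}^\eps$ has the fibres $\tau^4({\mathcal A}_\chi+\tau^4)^{-1},$ where ${\mathcal A}_\chi$ is generated by the form $(AD_\chi u,D_\chi v)$ on $H$ and
\[
D_\chi v:=\sym\nabla v+\ii Xv,\qquad Xv:=\sym(v\otimes\chi),\qquad\|Xv\|\le|\chi|\|v\|.
\]

For $m\in{\mathbb C}^3$ define the Kirchhoff--Love field $Km:=m-\ii x_3m_3\chi.$ Its transverse shear strains cancel, so that
\begin{equation}
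\av{Km}=m,\qquad D_\chi Km=\sym(\ii m'\otimes\chi)+x_3m_3\,\chi\otimes\chi,\qquad K^*f=\av{f}+\ii\bigl(\chi\cdot\av{x_3f}\bigr)l.
\label{K}
\end{equation}
If $f={\mathcal G}_\eps F,$ then $K^*f$ is the transform of the vector to which the homogenised resolvent is applied in (\ref{Uw}).

A function $m(\chi)$ that is constant on $Q$ is the transform of $(2\pi\eps)^{-1}\int_{Q'}{\rm e}^{\ii\chi\cdot x/\eps}m(\chi)\,d\chi.$ A Fourier multiplier therefore acts on it through the value of its symbol at $\chi/\eps.$ For $\eps^2{\mathcal A}^{\rm hom}$ this value is the Hermitian matrix $A^{\rm hom}_\chi$ given by
\begin{equation}
A^{\rm hom}_\chi m\cdot\overline m=\inf_{\psi\in H,\ \av{\psi}=0}\bigl(A(D_\chi Km+\sym\nabla\psi),\,D_\chi Km+\sym\nabla\psi\bigr).
\label{Ahom}
\end{equation}
Indeed, this is (\ref{L}) applied to the real and imaginary parts of $M_1=\sym(\ii m'\otimes\chi),$ $M_2=-m_3\,\chi\otimes\chi.$

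Define the error operator by ${\mathcal E}F:=U-(w-\eps x_3\widetilde\nabla w_3),$ with $U$ and $w$ as in (\ref{Uw}). We have shown that
\begin{equation}
{\mathcal G}_\eps{\mathcal E}{\mathcal G}_\eps^*=\int_{Q'}^\oplus\tau^4\,T_\chi\,d\chi,\qquad
T_\chi:=({\mathcal A}_\chi+\tau^4)^{-1}-K(A^{\rm hom}_\chi+\tau^4)^{-1}K^*.
\label{T}
\end{equation}
To estimate $T_\chi,$ we represent its two terms by two forms on the same space $H$ and show that these forms are close.

\section{Auxiliary results}
\label{aux}

Fix $\chi\in Q'.$ For $v\in H$ with mean $m=\av{v},$ put
\[
\tilde v:=v-Km,\qquad D^0v:=D_\chi Km+\sym\nabla\tilde v,\qquad[v]:=|\chi||m'|+|\chi|^2|m_3|+\|\tilde v\|_{H^1(Q)}.
\]
The map $v\mapsto(m,\tilde v)$ is an isomorphism of $H$ onto ${\mathbb C}^3\times\{\psi\in H:\av{\psi}=0\},$ and
\begin{equation}
D_\chi v=D^0v+\ii X\tilde v.
\label{split}
\end{equation}

\subsection{Korn inequality}

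We use the classical Korn inequality in the following form \cite[Chapter I, Theorem 2.5]{OShY}. Let $\Omega$ be a bounded Lipschitz domain. On any closed subspace of $H^1(\Omega,{\mathbb R}^3)$ that contains no non-zero rigid displacement $a+Wx,$ $W^\top=-W,$ the norm $\|V\|_{H^1(\Omega)}$ is bounded by a constant times $\|\sym\nabla V\|_{L^2(\Omega)}.$ For complex fields we apply this to the real and imaginary parts.

\begin{lemma}
\label{korn}
For all $\chi\in Q'$ and $v\in H$ one has $\|D^0v\|\asymp[v]\asymp\|D_\chi v\|.$
\end{lemma}

\begin{proof}
By (\ref{K}), $D^0v$ is the sum of $\sym(\ii m'\otimes\chi),$ $x_3m_3\,\chi\otimes\chi$ and $\sym\nabla\tilde v.$ These three terms are mutually orthogonal in $L^2(Q).$ Indeed, $\av{x_3}=0;$ moreover, the first two terms are independent of $y$ and have only in-plane entries, while the in-plane entries of the third have zero mean in $y.$ Hence
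\[
\|D^0v\|^2=\tfrac12\bigl(|\chi|^2|m'|^2+|\chi\cdot m'|^2\bigr)+\tfrac1{12}|\chi|^4|m_3|^2+\|\sym\nabla\tilde v\|^2.
\]
A rigid displacement that is periodic in $y$ is constant, so Korn's inequality holds for periodic fields of zero mean. This gives $\|D^0v\|\asymp[v].$ By (\ref{split}) and Young's inequality we then have $\|D_\chi v\|\le C[v]$ and
\[
[v]\le C\|D_\chi v\|+C|\chi|\|\tilde v\|\le C\|D_\chi v\|+\tfrac12[v]+C|\chi|^2\|\tilde v\|.
\]
Since $\|\tilde v\|\le C\|v\|,$ it remains to prove that $|\chi|^2\|v\|\le C\|D_\chi v\|.$

Extend $v$ periodically and consider $V={\rm e}^{\ii\chi\cdot y}v$ on $\Omega=(0,3)^2\times I,$ so that $\sym\nabla V={\rm e}^{\ii\chi\cdot y}D_\chi v.$ Korn's inequality on the orthogonal complement of the rigid displacements provides an affine field $r$ with $\|V-r\|_{L^2(\Omega)}\le C\|D_\chi v\|.$ The second difference with unit step in $y_\alpha$ annihilates $r$ and multiplies $V$ by $({\rm e}^{\ii\chi_\alpha}-1)^2.$ Therefore
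\[
(2/\pi)^2\chi_\alpha^2\|v\|\le|{\rm e}^{\ii\chi_\alpha}-1|^2\|v\|\le4\|V-r\|_{L^2(\Omega)}\le C\|D_\chi v\|.\qedhere
\]
\end{proof}

\subsection{Comparison of two forms}

Here and in Section \ref{fibre} we assume that $\tau\le1.$ The weights $p:=|\chi|+\tau^2$ and $q:=|\chi|+\tau$ then satisfy
\begin{equation}
cq^2\le p\le q\le C.
\label{pq}
\end{equation}
On $H$ we introduce two Hermitian forms and a norm:
\begin{gather*}
B(u,v):=(AD_\chi u,D_\chi v)+\tau^4(u,v),\qquad B^0(u,v):=(AD^0u,D^0v)+\tau^4\av{u}\cdot\overline{\av{v}},\\[0.3em]
\tn{v}:=p\,|\av{v'}|+q^2|\av{v_3}|+\|\tilde v\|_{H^1(Q)}.
\end{gather*}
Since $v-\av{v}=\tilde v-\ii x_3\av{v_3}\chi$ and $|\chi|\le q\le C,$ we have
\begin{equation}
\|v-\av{v}\|\le Cq^{-1}\tn{v}.
\label{osc}
\end{equation}

\begin{lemma}
\label{forms}
For all $u,v\in H$ one has $B(v,v)\asymp B^0(v,v)\asymp\tn{v}^2$ and $|(B-B^0)(u,v)|\le Cp\,\tn{u}\,\tn{v}.$
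\end{lemma}

\begin{proof}
As $|\av{v}|\le\|v\|\le C|\av{v}|+[v],$ we have $\tn{v}\asymp[v]+\tau^2|\av{v}|\asymp[v]+\tau^2\|v\|.$ The first claim thus follows from Lemma \ref{korn}. Next, (\ref{split}) gives
\begin{equation}
(B-B^0)(u,v)=(AD^0u,\ii X\tilde v)+(\ii AX\tilde u,D_\chi v)+\tau^4\bigl(u-\av{u},v-\av{v}\bigr).
\label{diff}
\end{equation}
By Lemma \ref{korn}, (\ref{osc}) and $\tau\le q,$
\begin{equation}
|(B-B^0)(u,v)|\le C\bigl(|\chi|[u]+\tau^3\|u-\av{u}\|\bigr)\tn{v}\le C\bigl(|\chi|+\tau^2\bigr)\tn{u}\,\tn{v},
\label{diffbound}
\end{equation}
which is the second claim.
\end{proof}

\section{Error estimates on a fibre}
\label{fibre}

\begin{proposition}
\label{main}
Let $\tau\le1,$ $\chi\in Q',$ and let $f,g\in L^2(Q,{\mathbb C}^3)$ have unit norm. Then
\[
|(T_\chi f,g)|\le C\begin{cases}
q^{-3}&\mbox{always},\\
q^{-2}&\mbox{if }\av{f_3}=0\mbox{ or }\av{g_3}=0,\\
q^{-1}&\mbox{if }\av{f}=\av{g}=0.
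\end{cases}
\]
\end{proposition}

\begin{proof}
{\it Step 1: the error identity.} By Lemma \ref{forms} there are unique $u,z\in H$ such that
\begin{equation}
B(u,v)=(f,v),\qquad B^0(z,v)=(g,K\av{v})\qquad\forall v\in H.
\label{uz}
\end{equation}
Clearly $u=({\mathcal A}_\chi+\tau^4)^{-1}f.$ The field $z$ minimises $B^0(v,v)-2\Re(g,K\av{v}).$ Minimise first over $\tilde v,$ with $m=\av{v}$ fixed. By (\ref{Ahom}), what remains is $(A^{\rm hom}_\chi+\tau^4)m\cdot\overline m-2\Re(K^*g\cdot\overline m).$ Thus $\av{z}=(A^{\rm hom}_\chi+\tau^4)^{-1}K^*g,$ and so $(T_\chi f,g)=(u,g)-(f,K\av{z}).$

Testing each equation in (\ref{uz}) with the solution of the other, we find that $(u,g)=B^0(u,z)+(\tilde u,g)$ and $(f,K\av{z})=B(u,z)-(f,\tilde z).$ Hence
\begin{equation}
(T_\chi f,g)=(B^0-B)(u,z)+(\tilde u,g)+(f,\tilde z).
\label{identity}
\end{equation}

{\it Step 2: a priori estimates.} Put
\[
\|f\|_*:=q^{-1}\|f\|+p^{-1}|\av{f'}|+q^{-2}|\av{f_3}|.
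\]
Writing $(f,v)=(f,v-\av{v})+\av{f}\cdot\overline{\av{v}}$ and using (\ref{osc}), we obtain $|(f,v)|\le C\|f\|_*\tn{v}.$ Likewise,
\[
|(g,K\av{v})|\le|(g,v)|+\|g\|\|\tilde v\|\le C\|g\|_*\tn{v}.
\]
The coercivity in Lemma \ref{forms} now gives $\tn{u}\le C\|f\|_*$ and $\tn{z}\le C\|g\|_*.$ By (\ref{identity}) and the second claim of that lemma,
\[
|(T_\chi f,g)|\le C\bigl(p\,\|f\|_*\|g\|_*+\|f\|_*+\|g\|_*\bigr).
\]

{\it Step 3: the three cases.} By (\ref{pq}), $\|f\|_*$ is at most $Cq^{-2}$ always, at most $Cp^{-1}$ if $\av{f_3}=0,$ and equal to $q^{-1}$ if $\av{f}=0.$ The same holds for $g.$ Up to a constant, the last bound is therefore, in the three cases,
\[
pq^{-4}+q^{-2}\le Cq^{-3},\qquad q^{-2}+p^{-1}\le Cq^{-2},\qquad pq^{-2}+q^{-1}\le Cq^{-1}.\qedhere
\]
\end{proof}

\section{Norm-resolvent estimates for the infinite plate}
\label{plate}

If a function on $\Pi$ has zero mean across the plate, then its transform has zero mean over $Q$ for a.e.\ $\chi.$ Since $q\ge\tau,$ formula (\ref{T}) and Proposition \ref{main} give, for $F,G\in L^2(\Pi,{\mathbb C}^3),$
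\begin{equation}
|({\mathcal E}F,G)|\le C\|F\|\|G\|\begin{cases}
\tau&\mbox{always},\\[0.2em]
\tau^2&\mbox{if }\int_IF_3\,dx_3=0\mbox{ or }\int_IG_3\,dx_3=0,\\[0.2em]
\tau^3&\mbox{if }\int_IF\,dx_3=\int_IG\,dx_3=0.
\end{cases}
\label{master}
\end{equation}
This is also true for $\tau>1,$ because $\|\tau^4T_\chi\|\le1+\|K\|^2\le C.$

\subsection{Planar-symmetric elasticity tensor}

Let $J={\rm diag}(1,1,-1)$ and $({\mathcal J}U)(x)=JU(Jx),$ so that $\sym\nabla({\mathcal J}U)(x)=J(\sym\nabla U)(Jx)J.$ Condition (\ref{symmetry}) says that $A(J\xi J):(J\xi J)=A\xi:\xi.$ Consequently, ${\mathcal R}^\eps$ commutes with ${\mathcal J}$ and preserves its two eigenspaces, which are the bending and the membrane fields.

The substitution $\psi\mapsto{\mathcal J}\psi$ shows that (\ref{L}) is even in $M_2.$ Hence ${\mathcal A}^{\rm hom}={\mathcal A}^{{\rm hom},2}\oplus\eps^2{\mathcal A}^{{\rm hom},1}.$ Moreover, $S$ annihilates functions that are odd in $x_3,$ and $S_\alpha$ annihilates even ones. For the forces in Theorems \ref{bend} and \ref{membrane}, the vector $w$ in (\ref{Uw}) is therefore $(0,0,w_3)^\top$ and $(w_1,w_2,0)^\top,$ respectively, with the components defined in those theorems. Both theorems are thus statements about ${\mathcal E}.$

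\begin{proof}[Proof of Theorem \ref{bend}]
The error is $Z=\eps^{-\delta}{\mathcal E}F'+{\mathcal E}(F_3l).$ The second and first lines of (\ref{master}) give
\[
\|Z_3\|\le\|Z\|\le C(\tau^2\eps^{-\delta}+\tau)\|F\|.
\]
The field $Z'=U'+\eps x_3\widetilde\nabla w_3$ is odd in $x_3,$ and so is $F'.$ The third and second lines of (\ref{master}), with $G=Z',$ give
\[
\|Z'\|^2=(Z,Z')\le C(\tau^3\eps^{-\delta}+\tau^2)\|F\|\|Z'\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{membrane}]
Here $F_3$ is odd, so the second line of (\ref{master}) applies with $G={\mathcal E}F.$
\end{proof}

\subsection{General elasticity tensor}

\begin{proof}[Proof of Theorem \ref{general}]
Use the second line of (\ref{master}) with $G=({\mathcal E}F)',$ and the first line with $G={\mathcal E}F.$
\end{proof}

\section{The exact rate for the out-of-plane displacement}
\label{exact}

The improvement in Theorem \ref{sharp} comes from the fact that $A$ is real. A similar gain of one order is known for scalar fourth-order operators with real symmetric coefficients \cite{Past}.

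\begin{proof}[Proof of Theorem \ref{sharp}]
As before, we may assume that $\tau\le1.$

{\it Step 1: a cancellation.} Take $f=g=l$ in (\ref{uz}) and put $d=u-z.$ Both right-hand sides in (\ref{uz}) equal $\overline{\av{v_3}},$ and the last two terms in (\ref{identity}) vanish. Hence
\begin{equation}
B(d,v)=-(B-B^0)(z,v)\quad\forall v\in H,\qquad\quad(T_\chi l,l)=B(d,d)-(B-B^0)(z,z).
\label{ll}
\end{equation}
By (\ref{K}), the operator $D^0$ has real coefficients in the coordinates $(\ii\av{v'},\av{v_3},\tilde v).$ Conjugating these coordinates therefore preserves the functional $B^0(v,v)-2\Re\av{v_3},$ so its unique minimiser $z$ has real coordinates. Thus $D^0z$ and $X\tilde z$ are real, the cross terms in (\ref{diff}) cancel, and
\begin{equation}
(B-B^0)(z,z)=(AX\tilde z,X\tilde z)+\tau^4\|z-\av{z}\|^2.
\label{zz}
\end{equation}

{\it Step 2: the upper bound.} We know that $\tn{z}\le Cq^{-2}.$ By (\ref{osc}), the quantity (\ref{zz}) is at most $Cq^2\tn{z}^2\le Cq^{-2}.$ By (\ref{ll}) and Lemma \ref{forms}, also $B(d,d)\le Cp^2\tn{z}^2\le Cq^{-2}.$ Hence $|(T_\chi l,l)|\le Cq^{-2}.$ The second case of Proposition \ref{main} gives the same bound when $f$ or $g$ is orthogonal to $l.$ Therefore $\|T_\chi\|\le Cq^{-2},$ and $\|{\mathcal E}\|\le C\tau^2$ by (\ref{T}).

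{\it Step 3: the lower bound.} Let $\mu:=\av{z_3}=B^0(z,z)>0.$ Comparing the minimiser $z$ with $\mu Kl,$ we get
\[
c[z]^2+\tau^4\mu^2\le B^0(z,z)\le(C|\chi|^4+\tau^4)\mu^2.
\]
Thus $\mu\ge cq^{-4}$ and $[z]\le C|\chi|^2\mu.$ For small $|\chi|$ it follows that $\|z-\av{z}\|=\|\tilde z-\ii x_3\mu\chi\|\asymp|\chi|\mu.$ Then (\ref{diffbound}) and (\ref{ll}) give $B(d,d)\le C|\chi|^2\mu^2(|\chi|^4+\tau^6),$ and by (\ref{zz}),
\[
-(T_\chi l,l)\ge|\chi|^2\mu^2\bigl(c\tau^4-C|\chi|^4-C\tau^6\bigr).
\]
Fix a sufficiently small $\theta=\theta(\nu)>0,$ and let $\tau\le\theta.$ On the annulus $\theta\tau/2\le|\chi|\le\theta\tau$ we obtain $-\tau^4(T_\chi l,l)\ge c\tau^2.$ Let ${\mathcal G}_\eps F$ be $l$ times the indicator function of this annulus. Then $F$ is real, $F'=0,$ and $\|U_3-w_3\|\|F\|\ge|({\mathcal E}F,F)|\ge c\tau^2\|F\|^2.$
\end{proof}

\section{Concluding remarks}

\noindent 1. As observed in \cite{CV}, the tensor $A$ may also depend on $x_3.$ The proofs above need no change, provided that in Theorems \ref{bend} and \ref{membrane} this dependence is even.

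\vskip 0.2cm

\noindent 2. The field $\tilde z$ is the standard corrector, and the argument also gives an energy estimate on each fibre. With $g=f$ in (\ref{uz}) one has $B(u-z,v)=(f,\tilde v)-(B-B^0)(z,v),$ whence $\tn{u-z}\le Cq^{-1}\|f\|.$ Besides its main theorems, \cite[Section 7]{CV} contains supplementary $L^2\to H^1$ and higher-order $L^2\to L^2$ estimates with correctors, which we have not rederived.

\end{document}
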